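\documentclass[aps,twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A thermal decoherence law for two-dimensional nonequilibrium polariton fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polariton condensate has been seen to lose its spatial coherence and its pinned vortices as the ratio $w$ of phonon scattering to loss increases. We derive bounds on both effects from the nonlinear stochastic Gross-Pitaevskii equation, for any bounded disorder and a broad class of drives. In the steady state, the spatially averaged coherence at distance $r$ is at most $C(r^{-\eta}+w^{-\eta/2})$, uniformly in the sample size. Here $\eta<2$ is any exponent below the inverse thermal phase-space density at gain saturation. If phonon scattering conserves the polariton number, $w^{-\eta/4}$ replaces $w^{-\eta/2}$. Given the standard equilibrium correlations, a weak resonant drive shows that the exponent $\eta/2$ is asymptotically optimal at low temperature. We also obtain a heating rate, inversely proportional to the vortex charge, beyond which a pinned vortex cannot survive.
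\end{abstract}

\maketitle

At thermal equilibrium, heat sets a strict limit on the coherence of a two-dimensional Bose fluid. There is no long-range order \cite{hmw}, and phase correlations fall at least as fast as a power of the distance \cite{ms}. Both statements rest on the Gibbs distribution. A driven system need not obey them, and long-range order has been found in simulations of a two-temperature XY model \cite{bassler}.

Exciton-polaritons can be tuned between the two situations. Klembt \emph{et al.} \cite{klembt} measured the normalized heating rate $w=\gamma_\mathrm{T}/\gamma_\ell$, the ratio of the phonon scattering rate to the loss rate. As $w$ rose from $0$ to $2.3$, the coherence length fell from $5.31$ to $2.85\,\mu$m, and a pinned vortex lost its phase winding. Their simulations reproduced these trends qualitatively, and they asked how much heat is needed to erase a vortex of given topology in a given disorder.

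Much of the theory of driven-dissipative (DD) coherence uses the Kardar-Parisi-Zhang phase equation \cite{altman,kpzexp}, in which phonons add to the noise \cite{helluin}. That reduction assumes small density fluctuations and few vortices. Fast thermalization has been treated analytically for an ideal gas \cite{shishkov}. The closest general result is due to Liu and Xu \cite{liu}, who studied local $U(1)$-covariant Lindblad dynamics with dephasing. They proved a power-law bound in one dimension. For general two-dimensional dynamics they obtained necessary conditions for condensation, rather than a bound on the decay of coherence.

In this work, we prove such a bound in two dimensions for a fluid coupled to a thermal bath, and find its dependence on $w$. Density fluctuations, vortices and disorder are all retained, and no expansion is made in the noise, the interaction or $1/w$. The same approach bounds the heating rate that a vortex can withstand. The proofs are in Sections A--E of the Supplemental Material.

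We describe the fluid by a classical field $\psi_x=\sqrt{n_x}e^{i\theta_x}$ on a periodic square lattice of $V=L^2$ sites. Lengths are in units of the spacing $a$ and times in units of $1/\gamma_\ell$. In units of $k_BT$, with $T$ the phonon temperature, the energy is
\begin{equation}
\Phi=K\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x v_x(n_x),
\end{equation}
where $K=\lambda_T^2/4\pi a^2$ and $\lambda_T^2=2\pi\hbar^2/mk_BT$. The field obeys
\begin{align}
d\psi_x={}&\Big[f_x-(i\omega+\Gamma)\frac{\partial\Phi}{\partial\psi_x^*}\Big]dt+\sqrt{2D}\,dW_x\nonumber\\
&+i\psi_x\circ\Big[-\kappa\frac{\partial\Phi}{\partial\theta_x}dt+\sqrt{2\kappa}\,dW'_x\Big],
\label{sde}
\end{align}
with $\omega=k_BT/\hbar\gamma_\ell$ and
\begin{equation}
\Gamma=\Gamma_0+c_1w,\quad D=D_0+c_1w,\quad \kappa=c_2w .
\end{equation}
The Wiener processes $W_x$ (complex) and $W_x'$ (real) are independent, with $|dW_x|^2=dW_x'^2=dt$, and $\circ$ is the Stratonovich product.

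The phonons act through local versions of the two standard thermal channels \cite{gardiner}. One exchanges particles with high-energy states ($c_1\ge0$), and the other conserves their number ($c_2\ge0$). At least one is present. Pump and loss contribute the noise $D_0>0$, the relaxation $\Gamma_0\ge0$ and the drive $f_x$. The drive may depend on time, on a reservoir, and on the past of the whole field. It need not be local or respect the phase symmetry.

We make three assumptions, with constants independent of $x$, of $L$, and of $w$ in the range considered.

(i) The interaction is repulsive and the disorder bounded: $v_x(n)=bn^2/2+u_x(n)$, with $b>0$, $u_x$ smooth, $u_x(0)=0$ and $|u_x'|,|nu_x''|\le u_0$.

(ii) The drive satisfies $|f_x|\le f_0(1+|\psi_x|^3)$.

(iii) The gain saturates: for some $s,\bar n>0$,
\begin{equation}
\mathrm{Re}(\psi_x^*f_x)-\Gamma n_xv_x'(n_x)+D\le sD(\bar n-n_x).
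\label{sat}
\end{equation}

The left side of Eq.~(\ref{sat}) is half the local growth rate of $n_x$. For the usual saturable gain it is concave, and the right side can be taken as its tangent at its zero. Thus $\bar n$ is the occupation at which gain balances loss on the most favourable site. When $c_1>0$, a saturable gain proportional to $w$ is also allowed, as needed to keep the pump at a fixed multiple of threshold. It is absorbed into $u_x$, with a bounded compensating term in $f_x$.

Let $\rho$ be the distribution of the field. It is either a steady state (we then set $\tau=\infty$) or the time average over a pulse of duration $\tau$. A pulse starts from independent circular Gaussian fields of fixed occupation $0<n_0\le\bar n$. As usual, we take the distribution to be smooth, positive and decaying fast enough to integrate by parts.

The coherence is $G(x,y)=\langle\psi_x^*\psi_y\rangle$. An interferometer pairs each site $x$ with a site $\bar x$ through a one-to-one map, such as $\bar x=-x$ or a translation. For any such map we define
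\begin{equation}
\mathcal G(r)^2=\frac1V\sum_{x:\,|x-\bar x|\ge r}|G(x,\bar x)|^2 .
\end{equation}
Below, $C$ and $c$ denote positive constants. They may depend on $\eta$ and on the fixed parameters above. They never depend on $w$, $\tau$, $r$, $L$, the pairing, the disorder pattern or the particular drive.

\textbf{Theorem 1.} \emph{Let}
\begin{equation}
\eta_T=\frac{a^2}{\bar n\lambda_T^2},\qquad
\ell_w=\left(\frac{D+4\kappa}{1/D+1/\tau}\right)^{1/4}.
\end{equation}
\emph{For every $0<\eta<\eta_T$ with $\eta\ne2$, and all $r\ge1$,}
\begin{equation}
\mathcal G(r)\le C\left[r^{-\eta}+\ell_w^{-\min(\eta,2)}\right].
\label{main}
\end{equation}

The exponent $\eta_T$ is the equilibrium spin-wave exponent at density $\bar n/a^2$. It contains the temperature of the phonons, although the fluid has no temperature of its own. The length $\ell_w$ grows with the heating rate. In the steady state $\ell_w\propto w^{1/2}$ at large $w$ if $c_1>0$. For number-conserving scattering alone, or for a pulse of fixed duration, $\ell_w\propto w^{1/4}$.

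From now on take $\eta<\min(\eta_T,2)$. Equation~(\ref{main}) says that no admissible drive can beat the thermal power law at distances below $\ell_w$. In particular, for any level $G_*$, once $C\ell_w^{-\eta}\le G_*/2$ the coherence falls to $G_*$ within a distance $(2C/G_*)^{1/\eta}$, however large the sample.

Thermal depletion follows as well. The condensate number $N_0$ is the largest eigenvalue of $G$, so $N_0^2\le\sum_{x,y}|G(x,y)|^2$. Applying Eq.~(\ref{main}) to each translation gives, in the steady state and for $w\ge1$,
\begin{equation}
\limsup_{L\to\infty}\frac{N_0}{V}\le
\begin{cases}Cw^{-\eta/2},&c_1>0,\\ Cw^{-\eta/4},&c_1=0.\end{cases}
\label{depl}
\end{equation}
This holds whatever the shape of the condensate mode.

The mechanism is thermodynamic. Let $\sigma=e^{-\Phi}/Z$ be the state towards which the phonons drive the fluid, and put $\xi=\ln(\rho/\sigma)$. We measure the departure of the phases from equilibrium by
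\begin{equation}
\varepsilon=\frac1V\sum_z e_z^2,\qquad
e_z^2=\Big\langle\frac{(\partial_{\theta_z}\xi)^2}{1+n_z}\Big\rangle .
\end{equation}
The contact with the phonons produces entropy at a rate of at least $(c_1/2+c_2)k_B\gamma_\mathrm{T}\varepsilon$ per site. The drive can sustain only a limited production, which gives (Section B)
\begin{equation}
\varepsilon\le C\ell_w^{-4}.
\label{eps}
\end{equation}
We then extend the complex phase rotation of McBryan and Spencer \cite{ms} to a state that is not Gibbsian. The rotation now leaves an error term, which we control by applying it one length scale at a time, from the smallest outwards. The error made at each scale is then already damped by all smaller scales. The result is (Section C)
\begin{equation}
\mathcal G(r)\le C\left[r^{-\eta}+\varepsilon^{\min(\eta,2)/4}\right].
\label{static}
\end{equation}
Equations~(\ref{eps}) and (\ref{static}) prove Theorem 1. The second also sets the cost of order: a condensate in an infinite plane requires an entropy production of at least $c\,k_B\gamma_\mathrm{T}(N_0/V)^{4/\eta}$ per site.

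The $w$-dependent term in Eq.~(\ref{main}) cannot be dropped.

\textbf{Theorem 2.} \emph{Take $v_x(n)=bn^2/2+un$, $c_1>0$, $c_2=0$ and $\Gamma_0=D_0$. Suppose that the correlations of $\sigma$ obey $G_\mathrm{eq}(x,y)\ge c(1+|x-y|)^{-\eta_\mathrm{eq}}$ uniformly in $L$, with $0<\eta_\mathrm{eq}<2$. Then a constant resonant drive $f_x=f_1\neq0$ is admissible for $w\ge1$, and its steady state has}
\begin{equation}
\liminf_{L\to\infty}N_0/V\ge c\,w^{-2\eta_\mathrm{eq}/(4-\eta_\mathrm{eq})}.
\label{lower}
\end{equation}

The hypothesis describes the Berezinskii-Kosterlitz-Thouless phase. In the standard theory of that phase, which we use without rederiving it, $\eta_\mathrm{eq}=a^2/n_s\lambda_T^2$, where $n_s$ is the superfluid occupation \cite{nelson}. At low temperature $n_s/\bar n\to1$ and $\eta_\mathrm{eq}\to0$. The ratio of the exponents in Eqs.~(\ref{depl}) and (\ref{lower}) then tends to one.

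We now turn to the flow pattern. On each bond write $G(x,y)=|G_{xy}|e^{i\phi_{xy}}$ with $|\phi_{xy}|\le\pi$. The kinetic energy of the mean flow, in units of $k_BT$, is
\begin{equation}
\mathcal E=2K\sum_{\langle xy\rangle}|G_{xy}|(1-\cos\phi_{xy}).
\end{equation}
Randomly wandering thermal vortices average out of $\phi_{xy}$, whereas pinned ones do not. Let $S=\langle\xi\rangle$ be the relative entropy and $I=\langle|\nabla\xi|^2\rangle$ the relative Fisher information, where $\nabla$ acts on all real field components. Let $\Lambda$ be the smallest constant such that $S\le\Lambda I$ for every distribution. This logarithmic Sobolev constant is finite, and is an equilibrium property of the disordered sample. Finally, let $B$ be an upper bound on $V^{-1}\sum_x\langle|\tilde f_x|^2\rangle$, where
\begin{equation}
\tilde f_x=f_x+(D_0-\Gamma_0)\,\partial\Phi/\partial\psi_x^* .
\end{equation}
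Section A shows that $B$ can be chosen independent of $w$ and $L$.

\textbf{Theorem 3.} \emph{Every distribution satisfies $\mathcal E\le S$. In a steady state with $c_1>0$ and $w\ge2$,}
\begin{equation}
\mathcal E\le S\le\min\left\{\frac{4B\Lambda V}{D^2},\ \frac{CV}{\sqrt{\ln w}}\right\}.
\label{flow}
\end{equation}

Consider a pinned vortex of charge $q$. By this we mean that on each concentric square contour of half-side $j=r_1,\dots,r_2$, the circulation obeys $|\sum\phi_{xy}|\ge2\pi|q|$ and every bond has $|G_{xy}|\ge n_c$. The contour has $8j$ bonds, and $1-\cos\phi\ge2\phi^2/\pi^2$. By the Cauchy-Schwarz inequality, $\sum(1-\cos\phi_{xy})\ge q^2/j$ along it. The vortex therefore contributes at least $2Kn_cq^2\ln(r_2/r_1)$ to $\mathcal E$. It cannot exist once
\begin{equation}
D_0+c_1w>\frac1{|q|}\sqrt{\frac{2B\Lambda V}{Kn_c\ln(r_2/r_1)}} .
\label{wc}
\end{equation}
This gives a sufficient heating rate in answer to the question of Ref.~\cite{klembt}. Topology enters through $1/|q|$, and the disorder pattern through $\Lambda$.

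The last bound in Eq.~(\ref{flow}) covers arbitrarily large samples. For vortices occupying disjoint annuli,
\begin{equation}
\frac1V\sum_iq_i^2\ln\frac{r_{2,i}}{r_{1,i}}\le\frac{C}{n_c\sqrt{\ln w}} .
\end{equation}
The density of pinned vortices thus vanishes at large $w$, whatever the disorder. In a fixed sample at large enough $w$, all phases $\arg G(x,\bar x)$ also lie strictly between $-\pi/2$ and $\pi/2$ (Section E). Around any loop they then leave a gap wider than $\pi$, which is the signature reported in Ref.~\cite{klembt}.

These results have limits. They concern a classical field with a lattice cutoff. The constants are not optimized, so we do not predict the coherence lengths measured at $w\le2.3$. Equation~(\ref{main}) is an upper envelope, and does not imply that a given sample decoheres monotonically. We have not shown that Eq.~(\ref{wc}) or the exponent $\eta/4$ is optimal. For a local incoherent pump, phase theory predicts faster decay at very large distances \cite{altman}, which is compatible with our bound.

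In summary, a phonon bath imposes a thermal power-law ceiling on the coherence of a driven two-dimensional fluid, out to a length that grows with the heating rate. The condensate density is bounded by a negative power of $w$, and pinned vortices disappear, under assumptions that leave the disorder and the drive largely free. Extending the entropy argument to a quantum master equation would be a natural next step.

\section*{Supplemental Material}

\subsection*{A. Density fluctuations}

\textbf{Lemma.} \emph{For each $0<\delta<1$ there is a $\zeta>0$, independent of $w$ and $L$, with the following property. Suppose $0<\alpha_x\le\zeta$, and $|\alpha_x-\alpha_y|\le\zeta\alpha_x$ for all neighbours $x,y$. Then $Y=\sum_x\alpha_xn_x$ obeys}
\begin{equation}
\langle e^Y\rangle\le e^{Y_*},\qquad Y_*=\frac{\bar n}{1-\delta}\sum_x\alpha_x ,
\label{lemma}
\end{equation}
\emph{in the steady state and at every time in a pulse.}

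\emph{Proof.} The second line of Eq.~(\ref{sde}) leaves $n_x$ unchanged. By It\^o's formula and Eq.~(\ref{sat}), the on-site terms give $n_x$ a drift of at most $2sD(\bar n-n_x)$. Its quadratic variation is $4Dn_x\,dt$.

A bond adds to the drift of $Y$ the amount
\begin{align*}
&-K\Gamma\big[(\alpha_x+\alpha_y)|\psi_x-\psi_y|^2+(\alpha_x-\alpha_y)(n_x-n_y)\big]\\
&-2K\omega(\alpha_x-\alpha_y)\,\mathrm{Im}(\psi_x^*\psi_y).
\end{align*}
This is at most $K(\Gamma+\omega)|\alpha_x-\alpha_y|(n_x+n_y)$. The drift of $e^Y$ is therefore at most
\[
e^Y\Big[2sD\Big(\bar n\sum_x\alpha_x-Y\Big)+4K(\Gamma+\omega)\zeta Y+2D\zeta Y\Big].
\]
The ratio $(\Gamma+\omega)/D$ is bounded uniformly in $w$. We can thus choose $\zeta$ with $\zeta[1+2K(\Gamma+\omega)/D]\le s\delta$ and $\zeta\bar n\le\delta$. Setting $k=2sD(1-\delta)$, the drift is at most
\[
ke^Y(Y_*-Y)\le k(e^{Y_*}-e^Y),
\]
by convexity of the exponential. Hence, conditionally on the initial data, the mean of $e^{Y(t)}$ is at most
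\[
(1-e^{-kt})e^{Y_*}+e^{-kt}e^{Y(0)}.
\]
For a steady state, use this to bound the mean of $\min(e^Y,N)$, then let $t\to\infty$ and $N\to\infty$. For a pulse, $\langle e^{Y(0)}\rangle=\prod_x(1-\alpha_xn_0)^{-1}\le e^{Y_*}$. $\square$

Taking $\alpha_z=\zeta'e^{-\zeta'|z-x|}$ with small $\zeta'$ gives $\langle e^{\zeta'n_x}\rangle\le C$. All moments of $n_x$ are thus uniformly bounded, and by (i) and (ii) we may take $B\le C$. The moments are also bounded under $\sigma$. Indeed, $\sigma$ is the steady state for $f=0$ and $\Gamma=D$, and in that case (iii) follows from (i) for suitable $s$ and $\bar n$.

\subsection*{B. Entropy balance}

We follow the standard entropy production method \cite{entropy}. In real coordinates the Fokker-Planck equation is
\begin{align*}
\partial_t\rho={}&-\nabla\cdot[\rho(F+X_H)]+\frac D2\nabla\cdot(\rho\nabla\xi)\\
&+\kappa\sum_x\partial_{\theta_x}(\rho\,\partial_{\theta_x}\xi).
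\end{align*}
Here $F$ is the mean of $\tilde f$ conditioned on the present field, so $\langle|F|^2\rangle\le BV$. The Hamiltonian flow $X_H$ has zero divergence and conserves $\Phi$, so it does not change $S$. With $I_\theta=\sum_x\langle(\partial_{\theta_x}\xi)^2\rangle$, integration by parts gives
\[
\dot S=\langle F\cdot\nabla\xi\rangle-\frac D2I-\kappa I_\theta .
\]
The phonon terms produce entropy at the rate $w(c_1I/2+c_2I_\theta)$. Since $\langle F\cdot\nabla\xi\rangle\le BV/D+DI/4$,
\begin{equation}
\dot S+\frac D4I+\kappa I_\theta\le\frac{BV}{D}.
\label{balance}
\end{equation}
Also $|\partial_{\theta_x}\xi|^2\le n_x|\nabla_x\xi|^2$, so $V\varepsilon\le\min(I,I_\theta)$. In a steady state we conclude that
\begin{equation}
\varepsilon\le\frac{4B}{D(D+4\kappa)},\qquad I\le\frac{4BV}{D^2}.
\label{fisher}
\end{equation}

For a pulse, $S(0)=\langle\ln\rho\rangle+\langle\Phi\rangle+\ln Z\le CV$, and $S(\tau)\ge0$. The functional $\varepsilon$ is convex in $\rho$, so its value on the time-averaged distribution is at most its time average. Integrating Eq.~(\ref{balance}) gives $(D+4\kappa)\varepsilon\le4B/D+C/\tau$. This proves Eq.~(\ref{eps}).

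\subsection*{C. Decay of coherence}

Choose $\delta>0$ so small that
\begin{equation}
\eta_T\Big(2-\frac{1+\delta}{1-\delta}\Big)\ge\eta ,
\label{delta}
\end{equation}
and let $R$ be a large constant, fixed below. Take sites $x,y$ with $|x-y|\ge r$. For $\nu\ge0$ such that $\ell=Re^\nu\le r/4$, define
\begin{align*}
\chi_\nu(z)&=\eta_T\big[\nu-\ln_+(|z|/R)\big]_+,\\
\varphi_\nu(z)&=\chi_\nu(z-y)-\chi_\nu(z-x),
\end{align*}
where the subscript $+$ denotes the positive part. The two profiles lie in disjoint discs of radius $\ell$. Note that $\chi_0=0$, and that $\partial_\nu\chi_\nu(z)$ equals $\eta_T$ for $|z|<\ell$ and zero outside.

At fixed densities, $A=\psi_x^*\psi_y$ and $\Phi$ are entire periodic functions of the phases. We can therefore define
\[
M_\nu=A(\theta+i\varphi_\nu)\,e^{\Phi(\theta)-\Phi(\theta+i\varphi_\nu)},
\]
which satisfies $\langle M_0\rangle=G(x,y)$.

\emph{Size of $M_\nu$.} We use $\mathrm{Re}\cos(\theta+i\varphi)=\cos\theta\cosh\varphi$ and $2\sqrt{n_zn_{z'}}\le n_z+n_{z'}$ to obtain
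\begin{equation}
|M_\nu|\le\sqrt{n_xn_y}\,\exp\Big(-2\eta_T\nu+\sum_z\beta_zn_z\Big).
\label{M}
\end{equation}
Here $\beta_z=K\sum_{z'}\{\cosh[\varphi_\nu(z)-\varphi_\nu(z')]-1\}$, summed over the four neighbours of $z$.

Measure $z$ from the centre of one disc. That disc contributes to $\beta_z$ only for $R-1\le|z|\le\ell+1$. In this range,
\begin{gather*}
|\chi_\nu(z)-\chi_\nu(z')|\le\eta_T\big|\ln(|z'|/|z|)\big|,\\
\sum_{z'}\ln^2(|z'|/|z|)=2|z|^{-2}[1+O(1/R)].
\end{gather*}
For large $R$ we therefore have $\beta_z\le\alpha_z$, where
\begin{gather*}
\alpha_z=(1+\delta)K\eta_T^2\,[p(|z-x|)+p(|z-y|)],\\
p(d)=\min(R^{-2},\,d^{-2},\,\ell d^{-3}).
\end{gather*}
We have $p\le R^{-2}$ and $|(\ln p)'|\le3/R$. We can thus fix $R$, independently of $\nu$, so that the weights $4\alpha_z$ satisfy the Lemma.

Comparison with an integral gives $\sum_zp(|z|)\le2\pi\nu+C$. Since $4\pi K\bar n\eta_T=1$,
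\[
\bar n\sum_z\alpha_z\le(1+\delta)\eta_T\nu+C .
\]
Write $\|\cdot\|_j$ for the $L^j(\rho)$ norm, and $Y=\sum_z\alpha_zn_z$. H\"older's inequality, the moment bounds and Eqs.~(\ref{lemma}), (\ref{delta}) and (\ref{M}) give, for every site $z$,
\begin{align}
\big\|M_\nu\sqrt{1+n_z}\big\|_2
&\le e^{-2\eta_T\nu}\big\|\sqrt{n_xn_y(1+n_z)}\big\|_4\|e^Y\|_4\nonumber\\
&\le Ce^{-\eta\nu}.
\label{norm}
\end{align}

\emph{Change of $\langle M_\nu\rangle$.} The product $M_\nu e^{-\Phi}$ depends on $\theta$ and $\nu$ only through $\theta+i\varphi_\nu$. On this product, $\partial_\nu$ acts as $i\sum_z(\partial_\nu\varphi_\nu(z))\partial_{\theta_z}$. Writing $\rho=e^{-\Phi}e^\xi/Z$ and integrating by parts over the phases, we find for almost every $\nu$
\begin{equation}
\frac{d\langle M_\nu\rangle}{d\nu}=-i\sum_z\partial_\nu\varphi_\nu(z)\,\langle M_\nu\,\partial_{\theta_z}\xi\rangle .
\end{equation}
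At equilibrium $\xi=0$, and this is the invariance used in Ref.~\cite{ms}. In general, the Cauchy-Schwarz inequality and Eq.~(\ref{norm}) bound each average on the right by $Ce^{-\eta\nu}e_z$. Hence
\[
|G(x,y)|\le Ce^{-\eta\nu}+C\!\int_0^\nu\! d\nu'e^{-\eta\nu'}[E_x(\nu')+E_y(\nu')],
\]
where $E_x(\nu')=\sum_{|z|<Re^{\nu'}}e_{x+z}$.

\emph{Spatial average.} For each $z$, the root mean square of $e_{x+z}$ over $x$ is $\sqrt\varepsilon$. That of $E_x(\nu')$ is therefore at most $Ce^{2\nu'}\sqrt\varepsilon$. The same holds for $E_{\bar x}$, because the pairing is one-to-one. Minkowski's inequality gives
\begin{equation}
\mathcal G(r)\le Ce^{-\eta\nu}+C\sqrt\varepsilon\int_0^\nu e^{(2-\eta)\nu'}d\nu' .
\end{equation}
For $\eta<2$ the right side is at most $C\ell^{-\eta}(1+\ell^2\sqrt\varepsilon)$, and we choose $\ell=\min(r/4,\varepsilon^{-1/4})$. For $\eta>2$ the integral is bounded, and we choose $\ell=r/4$. Both choices give Eq.~(\ref{static}). If the chosen $\ell$ is smaller than $R$, Eq.~(\ref{static}) follows directly from $|G|\le C$. This completes the proof of Theorem 1.

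\subsection*{D. Optimality}

With $f_x=f_1$, the left side of Eq.~(\ref{sat}) divided by $D$ is at most
\[
1+|f_1|\sqrt n/D-un-bn^2 .
\]
This is concave in $n$ and decreasing in $w$. Its tangent at its zero for $w=w_0$ therefore establishes (iii) for all $w\ge w_0$. For large $w_0$, $\bar n$ approaches the undriven value, given by $\bar nv'(\bar n)=1$.

After a global phase rotation we may write $f_1=(D+i\omega)h$ with $h>0$. For $w\ge1$ we have $c/w\le h\le C/w$. Equation~(\ref{sde}) is then the equilibrium dynamics of
\[
\Phi_h=\Phi-2h\sum_x\mathrm{Re}\,\psi_x ,
\]
and its steady state is proportional to $e^{-\Phi_h}$. We bound its order parameter by an argument of the Buckingham-Gunton type \cite{bg}.

Let $Q$ be a square of side $\ell\le L/2$, and put $M=2\sum_{x\in Q}\mathrm{Re}\,\psi_x$. By hypothesis, $\langle M^2\rangle_\sigma\ge c\ell^{4-\eta_\mathrm{eq}}$. For large $L$ we can thus choose $\ell\le Ch^{-2/(4-\eta_\mathrm{eq})}$ with $h^2\langle M^2\rangle_\sigma\ge2$. By symmetry,
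\[
P(h)\equiv\ln\langle e^{hM}\rangle_\sigma=\ln\langle\cosh hM\rangle_\sigma\ge\ln2 .
\]
At fixed $Q$, the function $P$ is convex and $P(0)=0$, so $P'(h)\ge(\ln2)/h$.

Now $P'(h)$ is the mean of $M$ when the field acts only on $Q$. For a two-component ferromagnet with rotation-invariant single-site weights and nonnegative fields along the real axis, Ginibre's inequality states that $\mathrm{Re}\,\psi_x$ and $\mathrm{Re}\,\psi_y$ have nonnegative covariance \cite{ginibre}. Switching on the field outside $Q$ can therefore only increase $\langle M\rangle$. By translation invariance,
\[
\langle\mathrm{Re}\,\psi_x\rangle\ge\frac{\ln2}{2h\ell^2}\ge c\,h^{\eta_\mathrm{eq}/(4-\eta_\mathrm{eq})}.
\]
Finally, $N_0/V\ge\langle|V^{-1}\sum_x\psi_x|^2\rangle\ge\langle\mathrm{Re}\,\psi_x\rangle^2$. This proves Theorem 2.

\subsection*{E. Flows and vortices}

\emph{Flow energy.} Define $\Phi_\phi$ by replacing each $|\psi_x-\psi_y|^2$ in $\Phi$ with $|\psi_x-e^{-i\phi_{xy}}\psi_y|^2$, and let $\sigma_\phi=e^{-\Phi_\phi}/Z_\phi$. Expand $Z_\phi$ in powers of the hopping terms. Each term is the corresponding nonnegative term of $Z$ times a phase, so $Z_\phi\le Z$. This is the diamagnetic inequality \cite{dia}. Writing $S(\cdot|\cdot)$ for relative entropy,
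\[
S=S(\rho|\sigma_\phi)+\langle\Phi-\Phi_\phi\rangle+\ln(Z/Z_\phi).
\]
The middle term equals $\mathcal E$ and the other two are nonnegative, so $\mathcal E\le S$. Equation~(\ref{fisher}) gives $S\le4B\Lambda V/D^2$.

\emph{Logarithmic Sobolev constants.} We use three standard facts \cite{lsi}:
\begin{itemize}
\item If the Hessian of the energy is at least the identity, then $\Lambda\le1/2$.
\item Adding a function of oscillation $\Delta$ to the energy multiplies $\Lambda$ by at most $e^\Delta$.
\item The constant of a product measure is the largest constant of its factors.
\end{itemize}
The Hessian of $v_x(|\psi|^2)$ has eigenvalues $2v_x'$ and $2v_x'+4nv_x''$, both at least $2bn-6u_0$. This potential is thus a uniformly bounded perturbation of one whose Hessian is at least the identity. The kinetic energy is convex. Any set of $j$ sites therefore has $\Lambda\le e^{Cj}$, whatever the values of the field outside it.

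\emph{Bound uniform in size.} We show that for every integer $\ell\ge2$,
\begin{equation}
S\le CV/\ell+e^{C\ell^2}I .
\label{weak}
\end{equation}
For $\ell\ge L$ this follows from the previous paragraph. Otherwise, choose a set $\mathcal C$ of rows and columns, with $|\mathcal C|\le4V/\ell$ sites, that cuts the lattice into rectangles of side at most $\ell$. Given the field $\psi_\mathcal{C}$ on $\mathcal C$, the rectangles are independent under $\sigma$. The chain rule for relative entropy then gives
\[
S\le S(\rho_\mathcal{C}|\sigma_\mathcal{C})+e^{C\ell^2}I ,
\]
where the subscript denotes the marginal on $\mathcal C$.

Let $X$ be the sum of $2K\,\mathrm{Re}(\psi_x^*\psi_y)$ over bonds that meet $\mathcal C$, and let $\sigma'\propto e^{-\Phi-X}$. Under $\sigma'$, the sites of $\mathcal C$ are independent of each other and of the rest. Jensen's inequality gives
\begin{align*}
\ln\frac{\sigma_\mathcal{C}}{\sigma'_\mathcal{C}}
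&=\ln\langle e^X|\psi_\mathcal{C}\rangle_{\sigma'}+\ln\langle e^{-X}\rangle_\sigma\\
&\ge\langle X|\psi_\mathcal{C}\rangle_{\sigma'}-\langle X\rangle_\sigma .
\end{align*}
By phase symmetry, only bonds with both ends in $\mathcal C$ contribute to the conditional mean. The moment bounds of Section A therefore give
\[
S(\rho_\mathcal{C}|\sigma_\mathcal{C})\le S(\rho_\mathcal{C}|\sigma'_\mathcal{C})+C|\mathcal C| .
\]
The gradient of $\ln(\rho_\mathcal{C}/\sigma'_\mathcal{C})$ is the mean of $\nabla_\mathcal{C}(\xi+X)$ under $\rho$, conditioned on $\psi_\mathcal{C}$. Since $\sigma'_\mathcal{C}$ is a product of single-site measures,
\[
S(\rho_\mathcal{C}|\sigma'_\mathcal{C})\le C\langle|\nabla_\mathcal{C}(\xi+X)|^2\rangle\le C(I+|\mathcal C|).
\]
This proves Eq.~(\ref{weak}). For $c_1>0$, Eq.~(\ref{fisher}) gives $I\le CV/w^2$. Choosing $\ell=2+\lfloor c\sqrt{\ln w}\rfloor$ with small $c$ yields $S\le CV/\sqrt{\ln w}$, and completes the proof of Theorem 3.

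\emph{Phase gap.} The hopping expansion shows that $G_\mathrm{eq}(x,y)>0$ for all $x,y$. We also have $\int(\sqrt\rho-\sqrt\sigma)^2\le S$. The Cauchy-Schwarz inequality and the moment bounds then give
\[
|G(x,y)-G_\mathrm{eq}(x,y)|\le C\sqrt S\le C\sqrt{\Lambda V}/D .
\]
Once $D>C\sqrt{\Lambda V}/\min_{x,y}G_\mathrm{eq}(x,y)$, every $G(x,y)$ has a positive real part, as stated in the main text.

\end{document}
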